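\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Bb}{\overline{B}}
\newcommand{\ep}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Lip}{\mathrm{Lip}}

\title[Factorization of subanalytic bi-Lipschitz homeomorphisms]{Factorization of subanalytic bi-Lipschitz homeomorphisms into mappings of small distortion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the problem of writing a bi-Lipschitz homeomorphism of $\R^n$ or $S^n$ as a finite composition of $(1+\ep)$-bi-Lipschitz homeomorphisms. We solve it in every dimension for globally subanalytic homeomorphisms, with no restriction on their singularities. The number of factors is $O(1/\ep)$, uniformly in subanalytic families of bounded distortion. The proof uses a local-to-global principle which is valid for arbitrary bi-Lipschitz homeomorphisms. We deduce that subanalytic quasiconformal homeomorphisms of $S^n$ factor into mappings of small dilatation.
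\end{abstract}

\maketitle

\section{Introduction}

The factorization problem comes from the theory of planar quasiconformal mappings. By solving the Beltrami equation, one can write any such mapping as a finite composition of mappings of dilatation close to $1$. It is an old question whether the analogous statement holds for bi-Lipschitz homeomorphisms of $\R^n$ or $S^n$, $n\ge2$, and for quasiconformal homeomorphisms of $S^n$, $n\ge 3$ (see \cite[p.~184]{aim} and \cite[Conjecture 1.1]{fm}). M.~Freedman and Z.-X.~He \cite{fh} treated the logarithmic spiral and found that it requires surprisingly many factors (see also \cite{gm}). On general manifolds, quasiconformal factorization can fail \cite{mc}.

The result closest to ours is due to A.~Fletcher and V.~Markovic.

\begin{thm}\cite{fm}
For each $\ep>0$, every $C^1$ diffeomorphism of $S^n$ is a finite composition of $(1+\ep)$-bi-Lipschitz homeomorphisms.
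\end{thm}

Their proof depends on the uniform continuity of the derivative, and much less is known for mappings with singularities. A.~Fletcher and V.~Vellis \cite{fv} factored certain planar multitwists. G.~C.~David, M.~Romney, and R.~Schul \cite{drs} factored arbitrary bi-Lipschitz homeomorphisms of $S^n$ outside an exceptional set of small measure.

In this article we solve the problem, in all dimensions and with no exceptional set, for globally subanalytic homeomorphisms. More generally, we treat those definable in a polynomially bounded o-minimal structure. This class contains the semialgebraic homeomorphisms, and hence the piecewise affine ones with finitely many pieces. To our knowledge, the result is new in arbitrary dimension even for the latter. We make no claim about the conjecture for general homeomorphisms.

We prove that such a homeomorphism, if it preserves the orientation, is a finite composition of Lipschitz perturbations of the identity (Theorem \ref{thm_main}). In particular, it is the time-one map of a time-dependent Lipschitz vector field. This is stronger than factorization into mappings of small distortion (Corollary \ref{cor_lip}), and it is false for the logarithmic spiral. The number of factors is bounded in definable families, so that for a semialgebraic mapping it depends only on the distortion and on the size of the defining formula. The quasiconformal statement follows (Corollary \ref{cor_qc}).

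The main difficulty is that a subanalytic germ is not a small Lipschitz perturbation of its tangent map. It can carry a definite amount of distortion in horns which are invisible on the tangent cone. Its rescalings then form a degenerating family, and we need uniformity in families even to treat a single mapping.

\subsection*{Organization of the article}
Section \ref{sect_framework} contains the definitions, the two main theorems, and the corollaries. In section \ref{sect_global} we show that, for compactly supported bi-Lipschitz homeomorphisms, factorization is a local question (Theorem \ref{thm_ball}). The argument combines the infinite repetition trick \cite{and,mather}, already applied to this problem in \cite{fm}, with fragmentation as in the study of simple groups of homeomorphisms \cite{eps}.

Section \ref{sect_lip} provides the geometric input. We use the Lipschitz stratifications of T.~Mostowski \cite{mos,par1,par2,nv}, in the uniform version of I.~Halupczok and Y.~Yin \cite{hy}, to construct Lipschitz vector fields which the given mapping carries to Lipschitz vector fields. In section \ref{sect_local} these fields reduce the dimension by one, on balls avoiding a finite set and on long spherical shells. The induction is completed in section \ref{sect_proof}.

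\section{Framework and main results}\label{sect_framework}

\subsection{Some notations}
We write $B(x,r)$ and $\Bb(x,r)$ for the open and closed Euclidean balls, $d(x,A)$ for the distance to a set (infinite if $A=\emptyset$), and $e_1,\dots,e_n$ for the canonical basis. Points of $\R^n$ are often written $(z,t)\in\R^{n-1}\times\R$. Composition is denoted by juxtaposition.

The Lipschitz constant of $u$ is $\Lip(u)$. An injective mapping $f$ is \emph{$L$-bi-Lipschitz} if $\Lip(f)\le L$ and $\Lip(f^{-1})\le L$. A homeomorphism is \emph{supported in $U$} if it is the identity outside $U$. The \emph{rescalings} of $f$ are the mappings
$$f_{x,r}(y):=\frac{f(x+ry)-f(x)}{r}.$$
By Kirszbraun's theorem, a Lipschitz mapping between subsets of Euclidean spaces extends to the whole space with the same constant. If it takes its values in a closed ball, we may require the same of the extension, by composing with the projection onto this ball.

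\subsection{Definable sets}
We fix a polynomially bounded o-minimal structure on the real field, and \emph{definable} refers to this structure. The reader may replace this word with ``semialgebraic'' or with ``globally subanalytic''. A family of sets or mappings is definable if its total space, or total graph, is definable.

We use the following standard facts \cite{vdd,dm}: cell decomposition and the monotonicity theorem, with a bounded number of pieces in definable families; definable choice and curve selection; and the inequality $\dim(\overline A\setminus A)<\dim A$ for $A\neq\emptyset$. Moreover, a nonzero definable function germ at $0^+$ is asymptotic to $cr^\alpha$, where $c\ne0$ and $r\mapsto r^\alpha$ is definable.

A constant, a bound, or a positive radius is called \emph{uniform} if it depends only on the family and the constants given in the statement under consideration. It does not depend on the member of the family, nor on the point or the scale at which we work.

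\subsection{Elementary mappings}
\begin{dfn}
A mapping $\phi=\id+u:\R^n\to\R^n$ is \emph{elementary} if $\Lip(u)\le\frac12$. Given a homeomorphism $g$ of $\R^n$ and an open set $U$, we denote by $\ell_U(g)$ the least $K\ge1$ such that $g$ is a composition of $K$ elementary mappings supported in $U$, with $\ell_U(g)=\infty$ if there is none. We set $\ell:=\ell_{\R^n}$.

A mapping is \emph{$K$-factorable on a set $E$} if it coincides on $E$ with some $g$ satisfying $\ell(g)\le K$.
\end{dfn}

Elementary mappings are orientation-preserving $2$-bi-Lipschitz homeomorphisms. We record two properties.

\begin{enumerate}
\item[(E1)] Let $\phi=\id+u$ be elementary and set $\phi_t=\id+tu$, $t\in[0,1]$. Then $\phi_s\phi_t^{-1}-\id=(s-t)\,u\phi_t^{-1}$ is $|s-t|$-Lipschitz. Hence, for each $k$, both $\phi$ and $\phi^{-1}$ are compositions of $k$ mappings $\id+v$ with $\Lip(v)\le1/k$, which fix the fixed points of $\phi$. In particular $\ell_U(g^{-1})\le2\ell_U(g)$. Also, $\phi_t$ is the flow of the $1$-Lipschitz time-dependent field $u\phi_t^{-1}$.
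\item[(E2)] Elementary mappings remain elementary when conjugated by similarities or composed with translations. Thus $f$ is $K$-factorable on $B(x,cr)$ if and only if $f_{x,r}$ is $K$-factorable on $B(0,c)$. If $\ell(g)\le K$ and $g(0)=0$ then, inserting translations between the $K$ factors, we can assume that they all fix $0$.
\end{enumerate}

\subsection{The factorization theorems}
The following two theorems are proved in section \ref{sect_proof}.

\begin{thm}\label{thm_main}
Let $\F$ be a definable family of orientation-preserving $L$-bi-Lipschitz homeomorphisms of $\R^n$. There is $K$ such that every $f\in\F$ is a composition of $K$ elementary mappings.
\end{thm}

\begin{thm}\label{thm_local}
Let $\F$ be a definable family of orientation-preserving $L$-bi-Lipschitz embeddings $\Bb(0,1)\to\R^n$, with $\Bb(0,1)\subset\R^n$. There are $K$ and $c>0$ such that every $f\in\F$ is $K$-factorable on $B(0,c)$.
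\end{thm}

\subsection{Mappings of small distortion}
We endow $S^n$ with the chordal metric.

\begin{cor}\label{cor_lip}
Let $\F$ be a definable family of $L$-bi-Lipschitz homeomorphisms of $\R^n$ or of $S^n$. There is $C$ such that, for all $\ep\in(0,1]$, every $f\in\F$ is a composition of at most $C/\ep$ homeomorphisms which are $(1+\ep)$-bi-Lipschitz.
\end{cor}

\begin{proof}
An isometry can be absorbed in one factor, so we may assume that $f$ preserves the orientation. The case of $\R^n$ then follows from Theorem \ref{thm_main} and (E1).

On $S^n=\R^n\cup\{\infty\}$ we may also assume $f(\infty)=\infty$. Put $\langle x\rangle=(1+|x|^2)^{1/2}$. The chordal distances from $x$ to $y$ and to $\infty$ are $2|x-y|/(\langle x\rangle\langle y\rangle)$ and $2/\langle x\rangle$. Hence $f$ is $L^3$-bi-Lipschitz on $\R^n$ and $|f(0)|\le L$. Apply Theorem \ref{thm_main} to $f-f(0)$. By (E2) and (E1), $f$ is a composition of $(K+1)k$ mappings $\id+v$ with $\Lip(v)\le1/k$ and $|v(0)|\le L/k$. These satisfy $|v(x)|\le2L\langle x\rangle/k$, so their chordal distortion is $1+O(1/k)$.
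\end{proof}

For instance, if the graph of $f$ is described by at most $d$ polynomials of degree at most $d$, then $C$ depends only on $n$, $d$, and $L$. The order $1/\ep$ is optimal unless $f$ is an isometry.

\begin{cor}\label{cor_qc}
For each $\ep>0$, every definable quasiconformal homeomorphism $f$ of $S^n$, $n\ge2$, is a finite composition of $(1+\ep)$-quasiconformal homeomorphisms.
\end{cor}

\begin{proof}
Fix $p\in S^n$ and use stereographic coordinates centered at $p$ and $f(p)$. We write $\sim$ for equality up to a factor bounded away from $0$ and $\infty$. By quasiconformality \cite{vai}, the maximum and the minimum of $|f|$ on small spheres about $0$ are comparable. Thus $|f(x)|\sim|x|^\alpha$ near $0$, for some $\alpha>0$. On the dense open set $U$ where $f$ is $C^1$, all the singular values of $d_xf$ are comparable.

We claim that they are $\sim|x|^{\alpha-1}$ near $0$. By curve selection, it suffices to check this along a definable arc $\gamma$ in $U$ with $|\gamma(r)|=r$. The quotients $\gamma(r)/r$ and $f(\gamma(r))/r^\alpha$ have nonzero finite limits. By l'Hospital's rule, so do $\gamma'(r)$ and $r^{1-\alpha}d_{\gamma(r)}f\,\gamma'(r)$, which proves the claim.

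A definable homeomorphism is locally bi-Lipschitz where its derivative and the inverse of its derivative are locally bounded on a dense open set. By compactness, $f$ is therefore locally bi-Lipschitz outside finitely many points $p$. For each of them, let $P_p(y)=|y/\rho|^{1/\alpha-1}y$ on a small ball $B(0,\rho)$ in the chart at $f(p)$, and $P_p=\id$ elsewhere. Take these balls disjoint, and let $P$ be the composition of the $P_p$. By the claim, $Pf$ is locally bi-Lipschitz everywhere, hence bi-Lipschitz, and Corollary \ref{cor_lip} applies to it. Finally, $P_p^{-1}$ is the $k$-th iterate of the radial mapping with exponent $\alpha^{1/k}$, whose dilatation tends to $1$ as $k\to\infty$.
\end{proof}

\section{From local to global factorization}\label{sect_global}

No definability is assumed in this section.

\subsection{Gluing and cutting off}
\begin{lem}\label{lem_basic}
\begin{enumerate}[(i)]
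\item Let $U_i$ be disjoint open sets with union $U$, and let $\ell_{U_i}(g_i)\le K$ for all $i$. The mapping $g$ equal to $g_i$ on $U_i$ and to the identity outside $U$ satisfies $\ell_U(g)\le K$. We call it the \emph{gluing} of the $g_i$.
\item For each $K$ there is $C_0\ge1$ with the following property. If $\ell(g)\le K$, $g(0)=0$, and $r>0$, then $g$ coincides on $B(0,r)$ with some $g'$ satisfying $\ell_{B(0,C_0r)}(g')\le C_0$.
\item Let $A$ be linear, $L$-bi-Lipschitz, and of positive determinant. If $u:\R^n\to\R^n$ and $\Lip(u)\le1/(2L)$, then $\ell(A+u)$ is bounded in terms of $L$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) It suffices to treat $K=1$. Write $g=\id+u$. If $x\in U_i$ and $y\notin U_i$, the segment $[x,y]$ contains a boundary point $w$ of $U_i$. This point lies in no $U_j$, so $|u(x)|\le|x-w|/2$ and $|u(y)|\le|y-w|/2$. Thus $\Lip(u)\le\frac12$.

(ii) Write $g$ as a composition of $m=6K$ mappings $\id+u_i$ with $u_i(0)=0$ and $\Lip(u_i)\le\frac16$. Let $R=2^mr$. Take a $\frac1R$-Lipschitz function $\chi$ with values in $[0,1]$, equal to $1$ on $B(0,R)$ and to $0$ outside $B(0,2R)$. The mappings $\id+\chi u_i$ are elementary, and their composition agrees with $g$ on $B(0,r)$.

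(iii) We have $A=\exp(S)\exp(T)$, with $S$ skew-symmetric, $T$ symmetric, $\|S\|\le\pi$, and $\|T\|\le\log L$. Taking roots bounds $\ell(A)$, and $A+u=A(\id+A^{-1}u)$.
\end{proof}

By (iii) and Kirszbraun's theorem, an orientation-preserving $C^1$ diffeomorphism is $K$-factorable, for some $K$, on all sufficiently small balls centered in a given compact subset of its domain.

\subsection{Conjugation}
The conjugate of an elementary mapping by a bi-Lipschitz homeomorphism need not be elementary, however close to the identity it is. The next lemma is a substitute.

\begin{lem}\label{lem_conj}
Let $F$ be an $L$-bi-Lipschitz homeomorphism of $\R^n$ which fixes $0$ and is $K$-factorable on $B(x,c|x|)$ for all $x\ne0$. Let $\phi$ be elementary, supported in $B(0,1)$, with $\phi(0)=0$. Then $\ell_{B(0,4L)}(F\phi F^{-1})$ is bounded in terms of $n,L,K,c$.
\end{lem}

\begin{proof}
Let $C_0$ be as in Lemma \ref{lem_basic}(ii), and set $\rho=\min(c,1/(2LC_0))$ and $\Lambda=4L^2$. For $x\neq0$ put $B_x=B(x,\rho|x|)$. The quotient of $\R^n\setminus\{0\}$ by the dilation of ratio $\Lambda$ is compact. Hence there are points $x_1,\dots,x_m$ and a smooth partition of unity $\chi_1,\dots,\chi_m$ on $\R^n\setminus\{0\}$, invariant under this dilation, such that $\chi_k$ vanishes outside the disjoint balls $B_x$, $x\in\Lambda^\Z x_k$. By invariance, $|x|\,|\nabla\chi_k(x)|$ is bounded.

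By (E1), we may assume that $\phi=\id+u$ with $\Lip(u)\le\ep$, for a uniform $\ep$ of our choice. Since $|u(x)|\le\ep|x|$, we can choose it so that the mappings
$$\psi_k=\id+(\chi_1+\dots+\chi_k)u,\qquad 0\le k\le m,$$
satisfy $\Lip(\psi_k-\id)\le\frac15$. Then $\tau_k:=\psi_{k-1}^{-1}\psi_k$ is $\frac32$-Lipschitz, and it is elementary because $\tau_k-\id=(\psi_k-\id)-(\psi_{k-1}-\id)\tau_k$. As $\phi=\tau_1\cdots\tau_m$, it suffices to treat $F\tau_kF^{-1}$.

The mapping $\tau_k$ is the identity where $\chi_ku=0$. It is thus the gluing of elementary mappings $\tau_{k,x}$ supported in $B_x$, with $x\in\Lambda^\Z x_k$ and $|x|<2$. By Lemma \ref{lem_basic}(ii), we have $F=Tg'$ on $B_x$, where $T$ is the translation taking $x$ to $F(x)$ and $\ell_{B(x,C_0\rho|x|)}(g')\le C_0$. Since $\tau_{k,x}$ is supported in $B_x$,
$$F\tau_{k,x}F^{-1}=Tg'\tau_{k,x}g'^{-1}T^{-1}.$$
The right-hand side is a composition of at most $3C_0+1$ elementary mappings supported in $B(F(x),C_0\rho|x|)$. This ball lies in the shell $\{|x|/(2L)<|y|<2L|x|\}$. For fixed $k$, these shells are disjoint and contained in $B(0,4L)$. We conclude by Lemma \ref{lem_basic}(i).
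\end{proof}

\subsection{The local-to-global principle}
\begin{thm}\label{thm_ball}
Given $n,L,K$, and $c>0$, there is $C$ with the following property. If an $L$-bi-Lipschitz homeomorphism $g$ of $\R^n$ is supported in $B(p,r)$ and is $K$-factorable on every ball of radius $cr$, then $\ell_{B(p,Cr)}(g)\le C$.
\end{thm}

\begin{proof}
Conjugating by a similarity, we assume that $p=\frac38e_1$ and $r=\frac1{16}$. The mappings $g_j(x)=2^{-j}g(2^jx)$, $j\ge0$, are supported in the disjoint balls $2^{-j}B(p,r)$. Let $F$ be their gluing. It fixes $0$ and is $(L+2)$-bi-Lipschitz, by the argument of Lemma \ref{lem_basic}(i) applied to $F^{\pm1}-\id$.

Let $c'=\min(\frac1{10},cr)$. A ball $B(x,c'|x|)$ meets at most one of the balls $2^{-j}B(p,r)$, and if it does then $|x|<2^{-j}$. So $F$ is $K$-factorable on $B(x,c'|x|)$.

The mapping
$$s(x)=x-\tfrac12\min\big(|x|,\max(1-|x|,0)\big)\frac{x}{|x|},\qquad s(0)=0,$$
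is elementary, supported in $B(0,1)$, and equal to $x/2$ on $B(0,\frac12)$. Therefore $sFs^{-1}$ is the gluing of the $g_j$ with $j\ge1$. This means that $F=g\,sFs^{-1}$, that is,
$$g=(FsF^{-1})\,s^{-1}.$$
The result follows from Lemma \ref{lem_conj}.
\end{proof}

The following observation will be used to produce such homeomorphisms $g$.

\begin{rem}\label{rem_ext}
Let $Q\subset\R^n$ be a compact convex body and $G:Q\to\R^n$ an $L$-bi-Lipschitz embedding which is the identity near $\partial Q$. The image of the interior is connected and misses $\partial Q$, so it lies in the interior. It is open and closed there, by invariance of domain. Hence $G(Q)=Q$, and $G$ extends by the identity to an $L$-bi-Lipschitz homeomorphism of $\R^n$.
\end{rem}

\section{Lipschitz properties of definable mappings}\label{sect_lip}

In this section $n\ge2$, and $\F$ is a family as in Theorem \ref{thm_local}. Given $f\in\F$, we denote by $X\subset\R^{2n}$ its graph.

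\subsection{Tangent vector fields}
The result below is \cite[Theorem 1.3.5]{hy}, in the form (3) of \cite[Definition 1.3.3]{hy} with $c=2$, restricted to chains of nearest points.

\begin{thm}\cite{hy}\label{thm_hy}
There are a uniform constant $C$ and closed sets $\emptyset=X^{-1}\subset X^0\subset\dots\subset X^n=X$, forming definable families, with the following properties. Each $\mathring X^j:=X^j\setminus X^{j-1}$ is empty or is a $C^1$ manifold of dimension $j$.

For $q\in\mathring X^j$, let $P_q$ be the orthogonal projection onto $T_q\mathring X^j$. Let $i_1>\dots>i_m$ be the indices $i<j$ such that $d(q,X^i)<d(q,X^{i-1})$, and let $q_k$ be a point of $X^{i_k}$ nearest to $q$. Set $i_0=j$ and $q_0=q$. Then
\begin{equation}\label{eq_m1}
\|(1-P_q)P_{q_1}\cdots P_{q_k}\|\le C\,\frac{|q-q_1|}{d(q,X^{i_k-1})},\qquad1\le k\le m,
\end{equation}
and, for all $q'\in\mathring X^j$ with $|q-q'|\le d(q,X^{j-1})$,
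\begin{equation}\label{eq_m2}
\|(P_q-P_{q'})P_{q_1}\cdots P_{q_k}\|\le C\,\frac{|q-q'|}{d(q,X^{i_k-1})},\qquad0\le k\le m.
\end{equation}
\end{thm}

The first nonempty $X^j$ is a compact manifold whose tangent space is constant, by \eqref{eq_m2}. Hence $X^0\neq\emptyset$. The cardinality of $X^0$ is uniformly bounded. A vector field $Z$ on $\R^{2n}$ is \emph{tangent at} $q\in X$ if $P_qZ(q)=Z(q)$.

The next lemma is the extension argument of \cite{mos,par1}. We include its proof because we need uniform constants and an estimate of the correction.

\begin{lem}\label{lem_tangent}
There is a uniform $C\ge1$ with the following property. Let $Z$ be an $M$-Lipschitz vector field on $\R^{2n}$ which vanishes on $X^0$, and let $\delta=\sup_{q\in X}|(1-P_q)Z(q)|$. There is a $CM$-Lipschitz field $Z'$, tangent at every point of $X$, with $|Z'-Z|\le2^n\delta$. Moreover, if $Z$ vanishes on $X^{j-1}$ and is tangent at $q\in\mathring X^j$, then $Z'(q)=Z(q)$.
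\end{lem}

\begin{proof}
We correct $Z$ on $X^1,\dots,X^n$ in turn. Suppose that $Z$ is $M$-Lipschitz and tangent on $X^{j-1}$, and set $N(q)=(1-P_q)Z(q)$ for $q\in X^j$. For $q\in\mathring X^j$ we have $q_m\in X^0$, and $Z$ is tangent at $q_1,\dots,q_m$. This gives the telescoping sum
$$Z(q)=\sum_{k=0}^{m-1}P_{q_1}\cdots P_{q_k}\big(Z(q_k)-Z(q_{k+1})\big).$$
Here $|q_k-q_{k+1}|\le2|q-q_{k+1}|=2d(q,X^{i_k-1})$. By \eqref{eq_m1} and \eqref{eq_m2}, there is a uniform $C'$ such that
$$|N(q)|\le C'M\,d(q,X^{j-1})\quad\mbox{and}\quad|(P_q-P_{q'})Z(q)|\le C'M|q-q'|,$$
the latter for $q'\in\mathring X^j$ with $|q-q'|\le d(q,X^{j-1})$. For such points we get $|N(q)-N(q')|\le(C'+1)M|q-q'|$. For any other two points $q,q'$ of $X^j$, both distances to $X^{j-1}$ are at most $2|q-q'|$, and the first inequality applies. Thus $N$ is $(4C'+1)M$-Lipschitz on $X^j$.

Extend $N$ to $\R^{2n}$ with the same Lipschitz constant and the same supremum norm, and replace $Z$ with $Z-N$. The new field is tangent on $X^j$, and $\delta$ has at most doubled. After $n$ steps we obtain $Z'$. In the situation of the last sentence, the first $j-1$ corrections are identically zero and the others vanish at $q$.
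\end{proof}

\subsection{Pairs of vector fields}
\begin{dfn}
Let $F:\Omega\to\R^n$ be a bi-Lipschitz embedding of an open subset of $\R^n$. An \emph{$M$-Lipschitz pair for $F$} consists of two $M$-Lipschitz mappings $V,W:\Omega\to\R^n$ such that $W(x)=d_xF\,V(x)$ for almost every $x$.
\end{dfn}

If $F$ is $L$-bi-Lipschitz then $|V|/L\le|W|\le L|V|$ everywhere. A Lipschitz field $Z'$ which is tangent on $X$ gives a pair for $f$ on $B(0,1)$, namely $(V(x),W(x))=Z'(x,f(x))$.

Let $S_f\subset\Bb(0,1)$ be the projection of $X^0$. It is a finite set of uniformly bounded cardinality.

\begin{lem}\label{lem_regular}
There is a uniform $M$ such that, whenever $B(x,r)\subset B(0,1)\setminus S_f$, the mapping $f$ has an $\frac Mr$-Lipschitz pair with $|V(x)|=1$.
\end{lem}

\begin{proof}
Let $\xi=(x,f(x))$ and $\theta=1/(4C)$, with $C$ as in Lemma \ref{lem_tangent}. We have $d(\xi,X^0)\ge r$ and $\xi\in X^n$. Let $j\ge1$ be the least index such that $d(\xi,X^j)\le\theta^jr$, and let $q\in X^j$ be nearest to $\xi$. Then $d:=d(q,X^{j-1})\ge\theta^{j-1}r/2$, so that $q\in\mathring X^j$ and $|q-\xi|\le2\theta d$.

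Take a unit vector $v\in T_q\mathring X^j$ and apply Lemma \ref{lem_tangent} to $Z(y)=\max(0,1-|y-q|/d)\,v$. The field $Z'$ is $\frac Cd$-Lipschitz and $Z'(q)=v$, so $|Z'(\xi)|\ge\frac12$. The associated pair satisfies $|V(x)|\ge1/(2+2L)$, and we divide it by $|V(x)|$.
\end{proof}

The next lemma may be seen as a counterpart, for vector fields and in families, of the Lipschitz conic structure of subanalytic germs \cite{val}.

\begin{lem}\label{lem_radial}
Assume that the members of $\F$ fix $0$, and let $\eta>0$ and $\Lambda>1$. There are uniform $M$ and $T$ such that, for every $f\in\F$, each interval $[r_0/T,r_0]\subset(0,1]$ contains some $r\le1/\Lambda$ with the following property: $f_{0,r}$ has an $M$-Lipschitz pair on $\{1/\Lambda<|x|<\Lambda\}$ satisfying
$$|V(x)-x|\le\eta\quad\mbox{and}\quad|W(x)-f_{0,r}(x)|\le\eta.$$
\end{lem}

\begin{proof}
Fix $\theta\in(0,1)$ with $3\cdot2^nL\Lambda\theta\le\eta$, and let
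$$E=\big\{|q|:\ q\in X\setminus\{0\},\ |(1-P_q)q|\ge\theta|q|\big\}.$$
For $r\in E$, choose such a point $\gamma(r)$ of norm $r$, definably in $r$ and $f$, and put $\omega(r)=\gamma(r)/r$. The set $E$ is the union of a uniformly bounded number of points and open intervals, on each of which $\gamma$ is $C^1$ and stays in one $\mathring X^j$, and the coordinates of $\omega$ are monotone. On such an interval $I$, the vector $\gamma'=\omega+r\omega'$ is tangent, whence
$$\theta\le|(1-P_\gamma)\omega|\le r|\omega'|\quad\mbox{and}\quad\int_I\frac{dr}r\le\frac1\theta\int_I|\omega'|\le\frac{4n}\theta.$$
Consequently, for a uniform $T$, each interval $[r_0/T,r_0]$ contains an interval $[r/(2\Lambda),3L\Lambda r]$ disjoint from $E$.

Take a Lipschitz function $\chi$ with values in $[0,1]$, equal to $1$ on $[1/\Lambda,2L\Lambda]$ and to $0$ outside $[1/(2\Lambda),3L\Lambda]$. The field $Z(\xi)=\chi(|\xi|/r)\,\xi$ is uniformly Lipschitz and satisfies $|(1-P_q)Z(q)|\le3L\Lambda\theta r$ on $X$. It vanishes on $X^0$, since the norms of the nonzero points of $X^0$ belong to $E$. Lemma \ref{lem_tangent} provides a tangent field $Z'$ with $|Z'-Z|\le\eta r$, and we set $(V(x),W(x))=Z'(rx,f(rx))/r$.
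\end{proof}

\subsection{Almost linear sectors}
A \emph{sector} of aperture $c\in(0,1)$ between the radii $a$ and $b$ is a set
$$\{r\omega:\ a<r<b,\ \omega\in S^{n-1},\ \angle(\omega,\nu)<c\},$$
where $\nu\in S^{n-1}$ is its \emph{axis}. Two points $x,y$ of a sector are joined in it by a circular arc and a radial segment of total length at most $3|x-y|$.

\begin{lem}\label{lem_sector}
Given $\ep>0$, there are uniform $N$ and $c$ such that each $f\in\F$ admits radii $0=r_0<r_1<\dots<r_k=1$, $k\le N$, with the following property. For each $i$, there is a sector of aperture $c$ between $r_{i-1}$ and $r_i$ on which $f$ is $C^1$ and $\|d_xf-d_yf\|\le\ep$ for all $x,y$.
\end{lem}

\begin{proof}
Split the set of matrices of norm at most $L$ into finitely many semialgebraic sets of diameter at most $\ep$. Cell decomposition then gives a definable family of closed sets $Y_f$ of dimension less than $n$ such that, on each component of $B(0,1)\setminus Y_f$, $f$ is $C^1$ and $df$ oscillates by at most $\ep$. The links $\{\omega\in S^{n-1}:r\omega\in Y_f\}$ have dimension less than $n-1$, except for a uniformly bounded number of values of $r$, which we discard.

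There is a uniform $c$ such that each remaining link misses a spherical cap of radius $2c$. Otherwise, we could choose definably, for each small $c>0$, such a link $Y(c)$ meeting all these caps. The set $\{(\omega,c):\omega\in Y(c)\}$ would have dimension at most $n-1$ while its frontier would contain $S^{n-1}\times\{0\}$, which is impossible.

Fix a $c$-dense finite set $\{\nu_1,\dots,\nu_p\}\subset S^{n-1}$. Each of these links misses the cap of radius $c$ centered at some $\nu_j$. The least such $j$ is a definable function of $r$ and $f$. It is therefore piecewise constant in $r$, with a uniformly bounded number of pieces, and these pieces give the sectors.
\end{proof}

\section{Some local factorizations}\label{sect_local}

In this section $n\ge2$, and we assume that Theorem \ref{thm_local} holds in dimension $n-1$.

\subsection{Product structure along a pair}
A pair $(V,W)$ is \emph{$\eta$-vertical} if $|V-e_n|\le\eta$ and $|W-e_n|\le\eta$.

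\begin{lem}\label{lem_product}
Let $D$ be a closed ball of $\R^{n-1}$ or $\R^{n-1}$ itself, let $\tau>0$, and let $\Omega\subset\R^n$ be an open set containing the closed $2\tau$-neighborhood of $D\times\{0\}$. Let $F:\Omega\to\R^n$ be an $L$-bi-Lipschitz embedding which has an $\eta$-vertical $M$-Lipschitz pair, where $\eta=1/(20L^2)$. For $z\in D$ write
$$F(z,0)=(g(z),a(z))\quad\mbox{and}\quad F_0(z,t)=(g(z),a(z)+t),$$
and assume that $a$ oscillates by at most $\tau$ on $D$. Then:
\begin{enumerate}[(i)]
\item The mapping $g$ is $2L$-bi-Lipschitz.
\item There are $\delta\in(0,1]$, depending only on $L,M,\tau$, and elementary mappings $\alpha,\beta$ such that $F\alpha=\beta F_0$ on $D\times[-\delta,\delta]$. Moreover, $\alpha$ fixes $\R^{n-1}\times\{0\}$ pointwise.
\item Suppose that $D=\R^{n-1}$, and that $F=\id$ and $V=W=e_n$ on $\Omega\cap\{|z|\ge R\}$. Then $\alpha$ and $\beta$ are supported in $\{|z|<R,\ |t|<\tau+2\}$.
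\end{enumerate}
\end{lem}

\begin{proof}
Extend $V$ and $WF^{-1}$ to $LM$-Lipschitz fields on $\R^n$ with values in $\Bb(e_n,\eta)$, and let $\phi_t$ and $\psi_t$ be their flows. Both differ from the translation by $te_n$ by at most $\eta|t|$. For $x$ within $\tau/2$ of $D\times\{0\}$ and $|t|\le\tau$, we have $\phi_t(x)\in\Omega$ and
\begin{equation}\label{eq_flows}
F(\phi_t(x))=\psi_t(F(x)).
\end{equation}
Indeed, the $\phi_t$ are bi-Lipschitz and hence preserve null sets. By Fubini's theorem, for almost every $x$, the equality $W=dF\,V$ holds at $\phi_t(x)$ for almost every $t$. For such $x$, the Lipschitz curve $F(\phi_t(x))$ is an integral curve of $WF^{-1}$. This gives \eqref{eq_flows} almost everywhere, and hence everywhere by continuity.

Let $z,z'\in D$. Put $t=a(z')-a(z)$ and $\rho=|(z-z',t)|$. By \eqref{eq_flows},
$$\frac{1-\eta}L\,\rho\le|F(\phi_t(z,0))-F(z',0)|\le|g(z)-g(z')|+\eta\rho.$$
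Thus $|g(z)-g(z')|\ge\rho/(2L)$, which proves (i). It follows that $F_0$ is injective on $D\times\R$ and that $F_0^{-1}$ is $5L^2$-Lipschitz.

Choose $\delta\le\min(1,\tau)$ with $L(\exp(LM\delta)-1)\le\eta$. Let $\kappa$ be the odd function which equals $t$ on $[0,\delta]$, $2\delta-t$ on $[\delta,2\delta]$, and $0$ beyond $2\delta$. Set
$$u(z,t)=\phi_{\kappa(t)}(z,0)-(z,\kappa(t)),\qquad w(z,t)=\psi_{\kappa(t)}(F(z,0))-F_0(z,\kappa(t)),$$
on $\R^n$ and on $D\times\R$ respectively. These mappings are $\eta$-Lipschitz in $t$. They are also $\eta$-Lipschitz in $z$, since Gronwall's inequality bounds $\Lip(\phi_t-\id)$ and $\Lip(\psi_t-\id)$ by $\exp(LM|t|)-1$. Hence $\alpha=\id+u$ is elementary, and $\Lip(wF_0^{-1})\le10L^2\eta=\frac12$. Extend $\id+wF_0^{-1}$ to an elementary mapping $\beta$. Now (ii) follows from \eqref{eq_flows}.

In the situation of (iii), $g$ is a homeomorphism of $\R^{n-1}$ supported in $B(0,R)$ and $|a|\le\tau$. So $F_0$ is onto and no extension is needed. The mappings $u$ and $w$ vanish for $|z|\ge R$ and for $|t|\ge2\delta$, which yields (iii).
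\end{proof}

Observe that
\begin{equation}\label{eq_F0}
F_0=(g\times\id)\,H_a,\qquad\mbox{where }H_a(z,t)=(z,t+a(z)).
\end{equation}
After an extension of $a$ to $\R^{n-1}$, the shear $H_a$ is the $k$-th iterate of $H_{a/k}$, which is elementary for $k\ge2L$. Also, if $\phi$ is elementary on $\R^{n-1}$ then $\phi\times\id$ is elementary on $\R^n$.

\subsection{Balls avoiding the exceptional points}
\begin{pro}\label{pro_regular}
Let $\F$ be as in Theorem \ref{thm_local}. There are uniform $K$ and $c$ such that $f\in\F$ is $K$-factorable on $B(x,cr)$ whenever $B(x,r)\subset B(0,1)\setminus S_f$.
\end{pro}

\begin{proof}
Take the pair of Lemma \ref{lem_regular}. Compose $f_{x,r}$ with a rotation in the source, and with a rotation and the homothety of ratio $1/|W(x)|$ in the target. We obtain an $L^2$-bi-Lipschitz embedding $F$ of $\Bb(0,1)$ which has a uniformly Lipschitz pair with $V(0)=W(0)=e_n$. All these mappings $F$ belong to one definable family.

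The pair is $1/(20L^4)$-vertical on $B(0,\rho)$ for a uniform $\rho\le1$. Apply Lemma \ref{lem_product} with $\Omega=B(0,\rho)$, $D=\Bb(0,\rho/(10L^2))$, and $\tau=\rho/5$. As $\alpha$ is $2$-bi-Lipschitz and fixes $0$, we get $F=\beta F_0\alpha^{-1}$ on a ball of uniform radius centered at $0$. In particular $F_0$, and hence $g$, preserves the orientation.

Being orientation-preserving and $2L^2$-bi-Lipschitz is a definable condition. The mappings $g$ therefore belong to a definable family to which, after rescaling, Theorem \ref{thm_local} applies in dimension $n-1$. We conclude by \eqref{eq_F0}, Lemma \ref{lem_basic}(iii), and (E2).
\end{proof}

\subsection{Spherical shells}
We now consider embeddings $f$ of $\Bb(0,1)$ which fix $0$ and satisfy, for given $K$ and $c\in(0,1)$:
\begin{equation}\label{eq_star}
f\mbox{ is $K$-factorable on }B(x,c|x|)\mbox{ whenever }0<|x|\le\tfrac12.
\end{equation}
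The point of the next proposition is that $K'$ does not depend on the ratio of the radii of the shell.

\begin{pro}\label{pro_shell}
Let $\F$ be as in Theorem \ref{thm_local}, with $f(0)=0$ for all $f\in\F$, and let $K$ and $c$ be given. There are uniform $K'$ and $\Lambda$ with the following property. If $f\in\F$ satisfies \eqref{eq_star} and is the identity on a sector of aperture $c$ between radii $0\le r_-<r_+\le1$, then $f$ is $K'$-factorable on $\{\Lambda r_-\le|x|\le r_+/\Lambda\}$.
\end{pro}

\begin{proof}
We pass to cylindrical coordinates, in which $f$ is supported in a tube. We then cut this tube into bounded pieces and apply Theorem \ref{thm_ball} to each of them.

\medskip\noindent{\bf Step 1.} We define the cylindrical coordinates.

Conjugating by rotations, which enlarges $\F$ to another definable family, we may assume that the axis $\nu$ of the sector is fixed. Let $\sigma:\R^{n-1}\to S^{n-1}\setminus\{\nu\}$ be an inverse stereographic projection, chosen so that
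$$\Psi(z,t):=\exp(t)\,\sigma(z)$$
preserves the orientation. Choose $R>1$ such that $\angle(\sigma(z),\nu)<c$ for $|z|\ge R-1$. Let $J$ be the interval defined by $Lr_-<\exp(t)<r_+/(2L)$.

If $\log|x|\in J$ then $r_-<|f(x)|<r_+$. By injectivity, either $x$ lies in the sector and is fixed, or neither $x$ nor $f(x)$ lies in it. Thus $F:=\Psi^{-1}f\Psi$ is defined on $\R^{n-1}\times J$ and is the identity for $|z|\ge R-1$. It changes $t$ by at most $\log L$ and moves points by at most $d:=2R+\log L$.

The mapping $\Psi$ conjugates vertical translations to homotheties, and it is bi-Lipschitz on compact sets. It follows that $F$ is $L_1$-bi-Lipschitz, with $L_1$ uniform. Indeed, we only need to consider two points at distance at most $4d$, one of which satisfies $|z|\le R$. After a vertical translation, they lie in a fixed compact set. In the same way, \eqref{eq_star} and the sentence following Lemma \ref{lem_basic}, applied to $\Psi^{\pm1}$, show that $F$ is uniformly factorable on the balls of some uniform radius contained in $\R^{n-1}\times J$.

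\medskip\noindent{\bf Step 2.} We construct the cuts. Precisely, we find uniform $C_1$ and $\delta$ such that each subinterval of $J$ of length $C_1$ contains a level $s$ for which there is a homeomorphism $h_s$ with
\begin{equation}\label{eq_cut}
\ell_{B((0,s),C_1)}(h_s)\le C_1\quad\mbox{and}\quad h_s=F\ \mbox{ on }\{|t-s|\le\delta/2\}\subset\R^{n-1}\times J.
\end{equation}

Set $\tau=2\log L+1$. Apply Lemma \ref{lem_radial} with $\exp(2\tau+1)$ in place of $\Lambda$, and with a small $\eta$ to be chosen below. In every sufficiently long subinterval of $J$, it provides a level $s=\log r$ at distance more than $2\tau+1$ from the ends of $J$, and a pair $(V,W)$ for $f_{0,r}$. After a vertical translation we have $s=0$ and $F=\Psi^{-1}f_{0,r}\Psi$. On $\{|z|<R+1,\ |t|<2\tau+1\}$, the formulas
$$V_1(p)=(d_p\Psi)^{-1}V(\Psi(p)),\qquad W_1(p)=(d_{F(p)}\Psi)^{-1}W(\Psi(p))$$
define a uniformly Lipschitz pair for $F$. Since $d_p\Psi\,e_n=\Psi(p)$, this pair is $C\eta$-vertical, with $C$ independent of $\eta$. We choose $\eta$ so that $C\eta\le1/(20L_1^2)$.

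Take a Lipschitz function $\chi(z)$ with values in $[0,1]$, equal to $1$ for $|z|\le R-1$ and to $0$ for $|z|\ge R$. As $F$ is the identity where $\chi\ne1$, the fields $e_n+\chi(V_1-e_n)$ and $e_n+\chi(W_1-e_n)$ form a pair for $F$ on the whole slab $\{|t|<2\tau+1\}$. Lemma \ref{lem_product}, including (iii), now applies with $D=\R^{n-1}$. Because $\alpha$ is $2$-bi-Lipschitz and fixes $\{t=0\}$ pointwise, we obtain
$$F=\beta F_0\alpha^{-1}\quad\mbox{on }\{|t|\le\delta/2\}.$$

Although $\Psi$ need not be definable, the mapping
$$g(z)=\sigma^{-1}\Big(\frac{f(r\sigma(z))}{|f(r\sigma(z))|}\Big)$$
belongs to a definable family of $2L_1$-bi-Lipschitz homeomorphisms of $\R^{n-1}$ supported in $B(0,R)$. Apply Theorem \ref{thm_local} in dimension $n-1$ to the mappings $g_{z,1}$, and then Theorem \ref{thm_ball} to $g$. This bounds $\ell_{B(0,R')}(g)$ uniformly, for a uniform $R'\ge R$. By \eqref{eq_F0} and (E1), $F_0$ is a composition of a uniform number $m$ of mappings $\id+u_i$ supported in $\{|z|<R'\}$, with $\Lip(u_i)\le\frac14$. In particular $|u_i|\le R'/4$.

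Multiply each $u_i$ by a $\frac1{R'}$-Lipschitz function of $t$ with values in $[0,1]$, equal to $1$ for $|t|\le1+mR'$ and to $0$ for $|t|\ge1+(m+1)R'$. The resulting mappings are elementary and supported in a ball of uniform radius. Their composition $\widehat F_0$ equals $F_0$ for $|t|\le1$. Thus $h_s=\beta\widehat F_0\alpha^{-1}$ satisfies \eqref{eq_cut} for a large uniform $C_1$.

\medskip\noindent{\bf Step 3.} We factor $F$.

If the length of $J$ is less than a uniform constant, the shell in the statement is empty for large $\Lambda$. Otherwise, choose a finite or infinite sequence $s_1>s_2>\cdots$ of levels as in Step 2, whose gaps are at least $2C_1+2$ and are uniformly bounded. We can arrange that the intervals $[s_{j+1},s_j]$ cover $J$, except within a uniform distance of its finite ends.

Let $h$ be the gluing of the $h_{s_j}$. By Lemma \ref{lem_basic}(i), $\ell_{\{|z|<C_1\}}(h)\le C_1$. The mapping $G=h^{-1}F$ is the identity on each slab $\{|t-s_j|\le\delta/2\}$ and for $|z|\ge\max(R,C_1)$. By Remark \ref{rem_ext}, its restriction to the layer $\{s_{j+1}\le t\le s_j\}$ extends by the identity to a uniformly bi-Lipschitz homeomorphism $G_j$.

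A ball of radius less than $\delta/4$ either lies in this layer or consists of fixed points of $G_j$. By Step 1, $G_j$ thus satisfies the assumptions of Theorem \ref{thm_ball}, and $\ell_{B((0,s_j),C_2)}(G_j)\le C_2$ for a uniform integer $C_2$. These balls are disjoint when $j$ runs through one residue class modulo $C_2$. Glue the $G_j$ in each class, and let $G'$ be the composition of the $C_2$ resulting mappings. The $G_j$ have disjoint supports, so $G'=G$ on all the layers. Hence $F=hG'$ on the layers, and
$$\ell_{\{|z|<C_3\}}(hG')\le C_3$$
for a uniform $C_3$.

\medskip\noindent{\bf Step 4.} We return to the original coordinates.

Let $\phi=\id+u$ be supported in $\{|z|<C_3\}$, with $\Lip(u)\le\ep\le\frac12$. Then $|u|\le C_3\ep$. Extend $\Psi\phi\Psi^{-1}$ by the identity on the closed ray spanned by $\nu$. This mapping is continuous on $\R^n$ and locally Lipschitz off the origin. Over the tube, its derivative is $d_{\phi(p)}\Psi\,d_p\phi\,(d_p\Psi)^{-1}$. By homogeneity, this is within $C\ep$ of the identity, for a uniform $C$. So $\Psi\phi\Psi^{-1}$ is elementary for a uniform $\ep$.

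By (E1), $hG'$ is a composition of a uniformly bounded number of such mappings $\phi$. Their conjugates factor $f$ on the image of the layers. This image, together with the origin if $r_-=0$, contains the required shell for a uniform $\Lambda$.
\end{proof}

\section{Proof of the factorization theorems}\label{sect_proof}

\subsection{Removing one point}
We still assume that $n\ge2$ and that Theorem \ref{thm_local} holds in dimension $n-1$.

\begin{pro}\label{pro_point}
Let $\F$ be as in Theorem \ref{thm_local}, with $f(0)=0$ for all $f\in\F$, and let $K$ and $c$ be given. There are uniform $K'$ and $c'\in(0,1)$ such that every $f\in\F$ satisfying \eqref{eq_star} is $K'$-factorable on $B(0,c')$.
\end{pro}

\begin{proof}
Apply Lemma \ref{lem_sector} with $\ep=1/(6L\sqrt n)$. We first show that there is a uniform $\Lambda\ge2$ such that
\begin{equation}\label{eq_shells}
f\mbox{ is uniformly factorable on each shell }\{\Lambda r_{i-1}\le|x|\le r_i/\Lambda\}.
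\end{equation}

Let $A$ be the derivative of $f$ at some point of the $i$-th sector. Then $f-A$ is $3\ep$-Lipschitz on this sector, and integration along rays gives $|f(x)-Ax|\le\ep|x|+2Lr_{i-1}$ there. Let $\Sigma$ be the part of the sector where $|x|>Lr_{i-1}/\ep$. We may assume that it is nonempty, since otherwise the shell in \eqref{eq_shells} is empty for large $\Lambda$. The mapping $f-A$ is $3\ep$-Lipschitz on $\Sigma\cup\{0\}$. Extend its coordinates to $\R^n$ by
$$u_j(x)=\inf\big\{(f-A)_j(y)+3\ep|x-y|:\ y\in\Sigma\cup\{0\}\big\}.$$
Then $\Lip(u)\le1/(2L)$, so $\ell(A+u)$ is uniformly bounded by Lemma \ref{lem_basic}(iii).

The embedding $f_1=(A+u)^{-1}f$ is $2L^2$-bi-Lipschitz, fixes $0$, is the identity on $\Sigma$, and satisfies \eqref{eq_star} with uniform constants. It depends definably on $f$, $A$, and the axis and radii of $\Sigma$. Proposition \ref{pro_shell}, applied to a definable family containing all these $f_1$, gives \eqref{eq_shells}.

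We now prove by induction on $i$ that $f$ is $K_i$-factorable on $B(0,c_ir_i)$, with $K_i$ and $c_i$ uniform. This suffices, as $r_k=1$ and $k\le N$. The case $i=1$ is contained in \eqref{eq_shells}. Let $i\ge2$. If $r_i\le2\Lambda^2r_{i-1}$, we take $K_i=K_{i-1}$ and $c_i=c_{i-1}/(2\Lambda^2)$.

Otherwise, put $\rho=\Lambda r_{i-1}$, so that $2\rho<r_i/\Lambda\le\frac12$. Let $h$ be given by \eqref{eq_shells} for the $i$-th shell. The mapping $h^{-1}f$ is the identity on $\{\rho\le|x|\le r_i/\Lambda\}$. By Remark \ref{rem_ext}, it coincides on $\Bb(0,r_i/\Lambda)$ with a uniformly bi-Lipschitz homeomorphism $g$ supported in $B(0,\rho)$.

For a small uniform $c''$, this homeomorphism is uniformly factorable on every ball $B(x,c''\rho)$. Indeed, if $|x|\le c_{i-1}r_{i-1}/2$, this follows from the induction hypothesis. If $c_{i-1}r_{i-1}/2\le|x|\le3\rho/2$, it follows from \eqref{eq_star}. In the remaining case, $g$ is the identity on the ball. By Theorem \ref{thm_ball}, $\ell(g)$ is uniformly bounded. Since $f=hg$ on $B(0,r_i/\Lambda)$, the induction is complete.
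\end{proof}

\subsection{The local theorem}
\begin{proof}[Proof of Theorem \ref{thm_local}]
We argue by induction on $n$. If $n=1$, extend $f$ to $\R$ with slope $1$ and put $f_t=(1-t)\id+tf$. The mapping $f_sf_t^{-1}-\id=(s-t)(f-\id)f_t^{-1}$ is $L^2|s-t|$-Lipschitz, so $\ell(f)\le\lceil2L^2\rceil$.

Let $n\ge2$. We prove the following statements by a second induction.

\medskip\noindent{\bf(A$_m$)} There are uniform $K_m$ and $c_m\in(0,1)$ such that $f\in\F$ is $K_m$-factorable on $B(x,c_mr)$ whenever the ball $B(x,r)\subset B(0,1)$ contains at most $m$ points of $S_f$.

\medskip
The cardinality of $S_f$ is uniformly bounded, so these statements imply the theorem. The statement (A$_0$) is Proposition \ref{pro_regular}.

Assume (A$_{m-1}$). Apply Proposition \ref{pro_point}, with the constants $K_{m-1}$ and $c_{m-1}$, to the definable family of all rescalings $f_{p,\rho}$ with $f\in\F$ and $B(p,\rho)\subset B(0,1)$. This provides $K'$ and $c'$. Let $B(x,r)$ be as in (A$_m$).

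If $B(x,c'r/4)$ does not meet $S_f$, we apply (A$_0$) to this smaller ball. Otherwise, let $p$ be a point of $S_f$ in it. For $0<|y-p|\le r/4$, the ball $B(y,|y-p|)$ lies in $B(x,r)\setminus\{p\}$, so it contains at most $m-1$ points of $S_f$. By (A$_{m-1}$), the rescaling $f_{p,r/2}$ satisfies \eqref{eq_star}. Hence $f$ is $K'$-factorable on $B(p,c'r/2)$, which contains $B(x,c'r/4)$. This proves (A$_m$).
\end{proof}

\begin{rem}
Let $g$ be a compactly supported bi-Lipschitz homeomorphism of $\R^n$. Suppose that its germ at each point is a composition of orientation-preserving bi-Lipschitz germs, each of which is either $C^1$ or definable. Then $\ell(g)<\infty$, by Theorem \ref{thm_local}, Lemma \ref{lem_basic}(iii), compactness, and Theorem \ref{thm_ball}.
\end{rem}

\subsection{The global theorem}
\begin{proof}[Proof of Theorem \ref{thm_main}]
By (E2) we may assume that $f(0)=0$. Let $\iota(x)=x/|x|^2$. Since $|\iota(x)-\iota(y)|=|x-y|/(|x||y|)$, the mappings $\iota f\iota$, extended by $0\mapsto0$, form a definable family of orientation-preserving $L^3$-bi-Lipschitz homeomorphisms. By Theorem \ref{thm_local}, (E2), and (E1), $\iota f\iota$ coincides on a ball $B(0,c)$ of uniform radius with a composition of a uniformly bounded number of mappings $\phi=\id+u$. Here $u(0)=0$ and $\Lip(u)\le\ep$, for a uniform $\ep$ of our choice.

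The derivative of $\iota\phi\iota$ at $\iota(y)$ is $d_{\phi(y)}\iota\,d_y\phi\,(d_y\iota)^{-1}$. As $|\phi(y)-y|\le\ep|y|$, it is within $O(\ep)$ of the identity. So $\iota\phi\iota$ is elementary if $\ep$ is small. It follows that $f$ coincides outside $B(0,1/c)$ with a homeomorphism $h$ for which $\ell(h)$ is uniformly bounded.

By Theorem \ref{thm_local}, applied to the rescalings $f_{x,1}$, the homeomorphism $h^{-1}f$ is uniformly factorable on all balls of some uniform radius. It is supported in $B(0,1/c)$. Theorem \ref{thm_ball} therefore bounds $\ell(h^{-1}f)$, and hence $\ell(f)$, uniformly.
\end{proof}

\subsection{Two examples}
Let $g\ne\id$ be a piecewise affine homeomorphism of $\R^{n-1}$ supported in the unit ball, and let $\mu(t)=\min(t^2,1)$. Set
$$f(z,t)=\big(\mu(t)\,g(z/\mu(t)),\,t\big)\quad\mbox{for }t>0,$$
and $f=\id$ for $t\le0$. This is a semialgebraic bi-Lipschitz homeomorphism, supported near the origin in the horn $\{|z|<t^2\}$. The rescalings $f_{0,r}$ converge locally uniformly to the identity as $r\to0$, but their distortion on the unit ball never falls below that of $g$. So the germ of $f$ cannot be factored by correcting its tangent map with a mapping of small distortion.

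Our second example shows that Theorem \ref{thm_main} fails without definability. If $\phi$ is an elementary mapping of $\R^2=\mathbb C$ fixing $0$, then $\phi(z)/z\in\Bb(1,\frac12)$. Consequently, if $\ell(g)<\infty$ and $g(0)=0$, the function $g(z)/z$ has a bounded continuous argument on $\mathbb C\setminus\{0\}$. This is not the case for the logarithmic spiral $g(z)=z\exp(i\log|z|)$, although it is a composition of mappings of small distortion \cite{fh}. The spiral turns by a definite angle at every scale, and Lemma \ref{lem_sector} rules this out for definable mappings.

\end{document}
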